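\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\HH}{{\cal H}}
\newcommand{\DD}{{\cal D}}
\begin{document}

\title{\bf The regularity threshold for the Schr\"odinger--Benjamin--Ono system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schr\"odinger--Benjamin--Ono system is globally well-posed in $H^s\times H^{s-1/2}$ for every $s\ge0$, including the resonant case and without sign conditions. For every $s<0$ the solution map is not uniformly continuous, and if the dispersion coefficient satisfies $|\nu|\ge1$ it has no continuous extension at all.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.8em}{\it 2020 Mathematics Subject Classification:} 35Q55, 35Q35}
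\setcounter{section}{-1}

\section{Introduction}
This paper concerns the Cauchy problem
\begin{eqnarray}
i\partial_tu+\partial_x^2u&=&\alpha uv \label{S}\\
\partial_tv+\nu\partial_x|\partial_x|v&=&\beta\partial_x(|u|^2) \label{BO}\\
(u,v)(0)&=&(u_0,v_0)\ \in\ \HH^s:=H^s(\R)\times H^{s-\frac12}(\R), \label{data}
\end{eqnarray}
where $u$ is complex valued, $v$ is real valued, $\alpha,\beta,\nu\in\R$ and $\nu\ne0$.

The system goes back to Funakoshi and Oikawa \cite{FO}, who derived it for a short surface wave coupled to a long internal wave. If $|\nu|\ne1$, it is locally well-posed for $s\ge0$ by Bekiranov, Ogawa and Ponce \cite{BOP}, and globally by Angulo, Matheus and Pilod \cite{AMP}. In the resonant case $|\nu|=1$, Pecher \cite{P} obtained local solutions for $s>0$. His global theorem requires $s>\frac13$, $\nu>0$ and $\frac\alpha\beta<0$, and to our knowledge it has remained the best one in the resonant case. Domingues \cite{D} showed that the bilinear estimate of \cite{P} is false at $s=0$. He also showed that the solution map cannot be $C^2$ for $s<0$. This rules out Picard iteration, but not well-posedness, in the range between $0$ and the scaling exponent $-1$.

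We prove global well-posedness for all $s\ge0$, all $\nu\ne0$ and all $\alpha,\beta$ (Theorem \ref{global}). For $|\nu|=1$ and $s=0$ even the local result is new. We then show that this range is optimal if $\alpha\beta\ne0$. For every $s<0$ there is norm inflation if $|\nu|=1$, the solution map has no continuous extension if $|\nu|>1$, and it is not uniformly continuous if $|\nu|<1$ (Theorems \ref{infl} and \ref{casc}). Thus {\it for $|\nu|\ge1$ the problem is well-posed in $\HH^s$ if and only if $s\ge0$.} For $s<-\frac12$ we obtain norm inflation for all $\nu\neq0$. We do not decide whether a merely continuous solution map exists for $|\nu|<1$ and $-\frac12\le s<0$.

To reach $s=0$ we measure the low frequencies of $u$ in $L^2_xL^\infty_t$, as Guo \cite{G} did for KdV in $H^{-3/4}$. The solutions are continued by the argument of Colliander, Holmer and Tzirakis \cite{CHT}, also used in \cite{AMP}, which needs only conservation of mass. Section 3 uses an ODE approximation in the spirit of \cite{CCT}. For $|\nu|>1$ a resonant interaction changes the frequency of $u$ only by a fixed factor. We therefore use infinitely many interactions to bring a fixed mass from infinite frequency to a finite one in finite time. An inverse cascade of a different kind appears in Christ's work \cite{C} on NLS. Our single step is modelled on adiabatic passage through a dark state in quantum optics \cite{BTS,FL}. The reaction of $u$ on $v$ is controlled on frequency dependent time intervals, as in \cite{KT}.

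The reflection $x\mapsto-x$ changes the signs of $\nu$ and $\beta$, so {\it we assume $\nu>0$ in all proofs.} If $U=(u,v)$ is a solution, then so is
$$U^{(\lambda)}(x,t):=\big(\lambda^{-\frac32}u,\lambda^{-2}v\big)(x/\lambda,t/\lambda^2),$$
and $\|U^{(\lambda)}(0)\|_{\HH^0}\le\lambda^{-1}\|U(0)\|_{\HH^0}$ for $\lambda\ge1$.

We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $D=|\partial_x|$, $S(t)=e^{it\partial_x^2}$, $W(t)=e^{-\nu t\partial_x|\partial_x|}$. Fix an even $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $P_{\le N}$ have the symbol $\chi(\xi/N)$, and put $P_{>N}=1-P_{\le N}$, $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N=2,4,\dots$. The spaces $X^{s,b}$ and $Y^{s,b}$ carry the norms
$$\|\langle\xi\rangle^s\langle\tau+\xi^2\rangle^b\widehat u\|_{L^2(\R^2)}\quad\mbox{and}\quad\|\langle\xi\rangle^s\langle\tau+\nu\xi|\xi|\rangle^b\widehat v\|_{L^2(\R^2)}.$$

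We need the following known estimates:
\begin{gather}
\|u\|_{L^4_{xt}}\lesssim\|u\|_{X^{0,b}},\qquad\|v\|_{L^4_{xt}}\lesssim\|v\|_{Y^{0,b}}\qquad(b>\tfrac38),\label{L4}\\
\|D^{\frac12}S(t)f\|_{L^\infty_xL^2_t}+\|D^{\frac12}W(t)f\|_{L^\infty_xL^2_t}\lesssim\|f\|,\label{Kato}\\
\|D^{\frac12}(S(t)f\,\overline{S(t)g})\|_{L^2_{xt}}\lesssim\|f\|\|g\|,\label{SS}\\
\Big\|\iint_A e^{ix(\xi_1+\eta)-it(\xi_1^2+\nu\eta|\eta|)}\widehat f(\xi_1)\widehat g(\eta)\,d\xi_1d\eta\Big\|_{L^2_{xt}}^2\lesssim\iint_A\frac{|\widehat f(\xi_1)\widehat g(\eta)|^2}{|\xi_1-\nu|\eta||}\,d\xi_1d\eta,\label{SW}
\end{gather}
the last one for any measurable $A\subset\R^2$. Here (\ref{L4}) is interpolated from the $L^6$ Strichartz estimate and (\ref{Kato}) is local smoothing, see \cite{KPV}. The other two follow from Plancherel's theorem and a change of variables which is at most four-to-one, cf. \cite{BOP}. If $u$ has frequency $\xi_1$, $v$ has frequency $\eta$ and $\xi_2=\xi_1+\eta$, the resonance function is
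\begin{equation}\label{Om}
\Omega:=\xi_2^2-\xi_1^2-\nu\eta|\eta|=\eta(\xi_1+\xi_2-\nu|\eta|).
\end{equation}
Implicit constants may depend on $\alpha,\beta,\nu,s$.

\section{Local existence}
For $L=1,2,4,\dots$ let $Q_L$ restrict $\widehat u$ to $L\le\langle\tau+\xi^2\rangle<2L$, and put
$$\|u\|_{B^b}:=\sum_LL^b\|Q_Lu\|_{L^2_{xt}},\qquad\|u\|_Z:=\|u\|_{L^2_xL^\infty_t}+\|u\|_{L^2_{xt}}.$$
Elements of $Z$ are required to have frequencies $|\xi|\le2$ and to be continuous in $t$ for almost every $x$. We work in the Banach spaces
$$X:=B^{\frac12}+Z,\qquad Y:=\{v\in Y^{-\frac12,1}:v\mbox{ real}\},\qquad E:=X\times Y\subset C_b(\R,\HH^0).$$
The operators $P_{\le N}$ are uniformly bounded on them.

Every $u\in B^{1/2}$ has the form $\int e^{it\sigma}S(t)f_\sigma\,d\sigma$ with $\int\|f_\sigma\|d\sigma\lesssim\|u\|_{B^{1/2}}$, and similarly for $Y$. So (\ref{Kato})--(\ref{SW}) carry over to these spaces. Using Bernstein's inequality for the low frequencies and Minkowski's inequality for the sum, we obtain
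\begin{equation}\label{sm}
\sum_NN\|P_Nu\|^2_{L^\infty_xL^2_t}\lesssim\|u\|^2_{B^{1/2}},\qquad\|v\|_{L^\infty_xL^2_t}\lesssim\|v\|_Y.
\end{equation}

\begin{prop}\label{uv}
$\quad\|P_1(uv)\|_{L^2_xL^1_t}+\|P_{>1}(uv)\|_{B^{-1/2}}\lesssim\|u\|_X\|v\|_Y.$
\end{prop}
{\bf Proof:} The first term is bounded by $\|u\|_{L^2_{xt}}\|v\|_{L^\infty_xL^2_t}$, so (\ref{sm}) applies. For the second one note that $L^2_{xt}\subset B^{-1/2}$. If $u\in Z$, we use $\|uv\|_{L^2_{xt}}\le\|u\|_{L^2_xL^\infty_t}\|v\|_{L^\infty_xL^2_t}$.

Let now $u\in B^{1/2}$. We may assume $\widehat u,\widehat v\ge0$. Put $\kappa=\frac14|1-\nu|$ if $\nu\ne1$ and $\kappa=\frac12$ if $\nu=1$, and split the convolution into the regions
\begin{eqnarray*}
A_1&=&\{|\eta|\le1\},\\
A_2&=&\{|\eta|>1,\ |\xi_1-\nu|\eta||\ge\kappa|\eta|\},\\
A_3&=&\{|\eta|>1,\ |\xi_1-\nu|\eta||<\kappa|\eta|\}.
\end{eqnarray*}
The contributions of $A_1$ and $A_2$ are bounded in $L^2_{xt}$, by Bernstein's inequality and by (\ref{SW}), respectively.

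In $A_3$ we test against $w$ with $\widehat w\ge0$, frequencies $|\xi_2|\ge1$ and $\sup_LL^{1/2}\|Q_Lw\|_{L^2_{xt}}\le1$. Then $\|w\|_{X^{0,2/5}}\lesssim1$. Consider a subregion where $N\le|\eta|<2N$ and $|\Omega|\ge M$, and let $v_N$ be the corresponding part of $v$. One of the three modulations is at least $M/3$. We put that factor in $L^2_{xt}$ and apply (\ref{L4}) to the other two. This gives the bound
\begin{equation}\label{mod}
(N/M)^{\frac12}\|u\|_{X^{0,1/2}}\|v_N\|_Y.
\end{equation}
Now $\Omega=\eta\big(\eta+\nu|\eta|+2(\xi_1-\nu|\eta|)\big)$.\\
\underline{Case 1:} $\nu\ne1$ or $\eta>0$. Then $|\Omega|\ge2\kappa\eta^2$, and (\ref{mod}) is summable in $N$.\\
\underline{Case 2:} $\nu=1$ and $\eta<0$. Then $\Omega=2\eta\xi_2$, and only the part $u_N$ of $u$ with $N/2\le|\xi_1|\le3N$ contributes. We decompose dyadically into $|\xi_2|\sim K\ge1$ and get
$$\sum_{N,K\ge1}K^{-\frac12}\|u_N\|_{X^{0,1/2}}\|v_N\|_Y\lesssim\|u\|_{B^{1/2}}\|v\|_Y.\eqno\Box$$

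\begin{prop}\label{uu}
$\quad\|D^{\frac12}(u_1\overline{u_2})\|_{L^2_{xt}}\lesssim\|u_1\|_X\|u_2\|_X.$
\end{prop}
{\bf Proof:} By (\ref{SS}) and symmetry we may assume $u_1\in Z$. The contribution of $P_{\le8}u_2$ is bounded by $\|u_1\|_{L^2_{xt}}\|u_2\|_{L^\infty_tL^2_x}$. This covers $u_2\in Z$. If $u_2\in B^{1/2}$ and $N\ge16$, then $u_1\overline{P_Nu_2}$ has frequency $\sim N$. Hence the square of the remaining contribution is bounded by $\|u_1\|^2_{L^2_xL^\infty_t}\sum_NN\|P_Nu_2\|^2_{L^\infty_xL^2_t}$, and (\ref{sm}) applies. \hfill$\Box$

\begin{lemma}\label{lin}
With $\chi=\chi(t)$ and $\lambda\ge1$ we have
\begin{gather*}
\|\chi\,(S(t)u_0,W(t)v_0)\|_E\lesssim\|(u_0,v_0)\|_{\HH^0},\qquad\|\chi\,U^{(\lambda)}\|_E\lesssim\lambda^{-1}\|U\|_E,\\
\Big\|\chi\int_0^tS(t-t')F\,dt'\Big\|_X\lesssim\|P_1F\|_{L^2_xL^1_t}+\|P_{>1}F\|_{B^{-1/2}},\\
\Big\|\chi\int_0^tW(t-t')G\,dt'\Big\|_Y\lesssim\|G\|_{L^2_tH^{-1/2}}.
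\end{gather*}
\end{lemma}
{\bf Proof:} The bounds for free solutions, the bounds in $Y$ and the scaling in $Z$ are immediate. After applying $S(-t)$, the space $B^{1/2}$ becomes the Besov space $B^{1/2}_{2,1}(\R,L^2)$, whose norm is $\lesssim\|\cdot\|_{L^2}^{1/2}\|\cdot\|_{H^1}^{1/2}$. If $h$ has time frequencies at most $2L$, it follows that
$$\|\chi(t)h(t/\lambda^2)\|_{B^{1/2}_{2,1}}\lesssim L^{\frac12}\|h\|_{L^2}.$$
(Estimate $h,h'$ in $L^2$ if $L\ge\lambda^2$, and in $L^\infty$ otherwise.) This gives the scaling in $B^{1/2}$.

It also gives the Duhamel estimate from $B^{-1/2}$ to $B^{1/2}$. Indeed, for $L\ge2$ the function $S(-t)Q_LF$ has a primitive $h$ with $L\|h\|_{L^2}+L^{1/2}\|h(0)\|\lesssim\|Q_LF\|_{L^2}$, and the term $L=1$ is bounded in $H^1_t$.

Finally, the kernel of $S(t)P_{\le2}$ is $O(\langle x\rangle^{-2})$ for $|t|\le2$. So the Duhamel term of $P_1F$ is dominated by $\langle x\rangle^{-2}*\|P_1F\|_{L^1_t}$, and it is bounded in $Z$. \hfill$\Box$

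\medskip
By a {\it solution} we mean a distributional solution which, near each time, agrees with $\widetilde U^{(1/\lambda)}$ for some $\widetilde U\in E$ and $\lambda\ge1$. The product $uv$ is then locally integrable by (\ref{sm}).

\begin{theorem}\label{local}
Solutions are determined by their data. For $s\ge0$ there is $\varepsilon_s\in(0,1)$ with the following property. Let $\lambda\ge1$, $\delta=\lambda^{-2}$, $U_0\in\HH^s$ and $\|U_0\|_{\HH^0}\le\varepsilon_s\lambda$. Then (\ref{S})--(\ref{data}) has a solution in $C([-\delta,\delta],\HH^s)$. It is a Lipschitz function of $U_0$ on $\HH^s$-bounded sets of such data, and
\begin{equation}\label{key}
\|D^{\frac12}(|u|^2)\|_{L^2(\R\times[-\delta,\delta])}\le c\|u_0\|^2
\end{equation}
with $c$ independent of $\lambda$ and $U_0$.
\end{theorem}
{\bf Proof:} Since (\ref{key}) is scale invariant, we may take $\lambda=1$. The integral equations, multiplied by $\chi(t)$, have the form $U={\cal L}U_0+{\cal B}(U,U)$. By the results above, ${\cal L}:\HH^0\to E$ and the real bilinear map ${\cal B}:E\times E\to E$ are bounded. So the Picard iterates stay in a ball of radius $c\varepsilon_s$ and converge in $E$, and the limit is Lipschitz in $U_0$. The first equation gives $\|u\|_X\le c\|u_0\|+c\varepsilon_s\|u\|_X$, and (\ref{key}) follows from Proposition \ref{uu}.

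For $s>0$ put $\|U\|_{E^s}^2=\|U\|_E^2+\sum_NN^{2s}\|P_{>N}U\|_E^2$. Then ${\cal L}:\HH^s\to E^s\subset C_b(\R,\HH^s)$. Since $P_{>N}{\cal B}(P_{\le N/4}U,P_{\le N/4}U')=0$, we have
$$\|{\cal B}(U,U')\|_{E^s}\lesssim\|U\|_{E^s}\|U'\|_E+\|U\|_E\|U'\|_{E^s}.$$
For small $\varepsilon_s$ the iterates, and by Fatou's lemma their limit, therefore satisfy $\|U\|_{E^s}\lesssim\|U_0\|_{\HH^s}$. The same inequality gives
$$\|U-U'\|_{E^s}\lesssim\|U_0-U_0'\|_{\HH^s}+(\|U_0\|_{\HH^s}+\|U_0'\|_{\HH^s})\|U_0-U_0'\|_{\HH^0}.$$

Suppose that two solutions agree at one time, say $t=0$. By Lemma \ref{lin}, after rescaling they coincide on $[-1,1]$ with arbitrarily small elements of $E$. The bound for ${\cal B}$, in the restriction norm of $[-1,1]$, shows that they agree there. \hfill$\Box$

\section{Global existence}
The quantity $M=\|u(t)\|$ is conserved for smooth solutions because $v$ is real, and by approximation for all solutions. Put $y(t)=1+M+\|v(t)\|_{H^{-1/2}}$. Starting from $t_0=0$, we apply Theorem \ref{local} with $s=0$ on intervals $[t_j,t_{j+1}]$ of length $\delta_j=(\varepsilon_0/y(t_j))^2$. On such an interval Duhamel's formula and (\ref{key}) give
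$$y(t)\le y(t_j)+cM^2\delta_j^{\frac12}=y(t_j)\big(1+c\,\varepsilon_0^{-1}M^2\delta_j\big).$$
Hence $y(t_j)\le y(0)e^{c'M^2t_j}$. If the $t_j$ were bounded, the $\delta_j$ would be bounded below, which is absurd. So the solution is global. As $M^2\delta_j\le1$, we also have $y(t)\lesssim y(t_j)$ on $[t_j,t_{j+1}]$. Negative times are treated alike.

If $s>0$, the existence time in Theorem \ref{local} still depends only on the $\HH^0$-norm. A bounded time interval is thus covered by finitely many steps, uniformly for bounded sets of data. We have obtained:

\begin{theorem}\label{global}
Let $\nu\ne0$, $\alpha,\beta\in\R$ and $s\ge0$. For all $(u_0,v_0)\in\HH^s$ the problem (\ref{S})--(\ref{data}) has a unique global solution $(u,v)\in C(\R,\HH^s)$. For every $T$ the solution map $\HH^s\to C([-T,T],\HH^s)$ is Lipschitz on bounded sets. Moreover $\|u(t)\|=\|u_0\|$ and
$$\|v(t)\|_{H^{-1/2}}\le c\,\big(1+\|u_0\|+\|v_0\|_{H^{-1/2}}\big)\,e^{c\|u_0\|^2|t|}.$$
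\end{theorem}

In particular, Schwartz data have global solutions which are smooth in $t$ with values in every $\HH^s$. Only these solutions occur from now on.

\section{Three-wave interaction}
Put $\zeta_\pm=\frac12(\nu\pm1)$, $\theta_\pm=N\zeta_\pm x-N^2\zeta_\pm^2t$ and $\theta=\theta_+-\theta_-=Nx-\nu N^2t$. To a triple ${\bf a}=(a_-,a_+,b)$ of functions of $(y,t)$ we assign
$$R_N{\bf a}:=\Big(N^{-\frac12}(a_-e^{i\theta_-}+a_+e^{i\theta_+}),\ 2\Re(be^{i\theta})\Big),\qquad y=x/N.$$
For large $N$ the amplitudes are governed by
\begin{equation}\label{3w}
\begin{aligned}
i(\partial_t+(\nu-1)\partial_y)a_-&=\alpha\overline ba_+,\\
i(\partial_t+(\nu+1)\partial_y)a_+&=\alpha ba_-,\\
(\partial_t+2\nu\partial_y)b&=i\beta a_+\overline{a_-}.
\end{aligned}
\end{equation}

\begin{prop}\label{appr}
Let ${\bf a}$ be a smooth, compactly supported solution of (\ref{3w}) on $\R\times[0,T]$, and let $U^N$ solve (\ref{S}),(\ref{BO}) with data $R_N{\bf a}(0)$. Then $U^N-R_N{\bf a}\to0$ in $C([0,T],\HH^0)$ as $N\to\infty$.
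\end{prop}
{\bf Proof:} The product $uv$ contains two further phases, $\theta_++\theta$ and $\theta_--\theta$. On both exponentials $i\partial_t+\partial_x^2$ acts as multiplication by $-2N^2$. So we define $\widetilde U$ by adding
$$-\tfrac\alpha2N^{-\frac52}\big(ba_+e^{i(\theta_++\theta)}+\overline ba_-e^{i(\theta_--\theta)}\big)$$
to the first component of $R_N{\bf a}$. On $be^{i\theta}$ the operator $\partial_x|\partial_x|$ equals $-i\partial_x^2$, up to an error $O(N^{-\infty})$ in $L^2$. By (\ref{3w}), $\widetilde U$ therefore solves (\ref{S}) and (\ref{BO}) up to errors $O(N^{-2})$ and $O(N^{-3/2})$ in $L^2$. It is bounded in $\HH^0$, uniformly in $N$.

Let ${\cal F}_t$ be the flow of Theorem \ref{global}. For fixed $N$ and $h\downarrow0$ we have $\|\widetilde U(t'+h)-{\cal F}_h\widetilde U(t')\|_{\HH^0}\le cN^{-3/2}h+o(h)$. Since the flow is Lipschitz on bounded sets, the curve $t'\mapsto{\cal F}_{t-t'}\widetilde U(t')$ is Lipschitz with constant $O(N^{-3/2})$. Comparing $t'=0$ and $t'=t$ gives the claim. \hfill$\Box$

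\begin{theorem}\label{infl}
Let $\alpha\beta\nu\ne0$, $s<0$ and $\varepsilon>0$.
\begin{enumerate}
\item If $|\nu|=1$ or $s<-\frac12$, there are Schwartz data and $t\in(0,\varepsilon)$ with $\|U(0)\|_{\HH^s}<\varepsilon$ and $\|U(t)\|_{\HH^s}>\varepsilon^{-1}$.
\item In all cases, the solution map from the Schwartz data of $\HH^s$-norm less than $\varepsilon$ to $C([0,\varepsilon],\HH^s)$ is not uniformly continuous for the $\HH^s$-norm.
\end{enumerate}
\end{theorem}
{\bf Proof:} Note that 1.\ implies 2.\\
\underline{Case 1:} $\nu=1$, so that $\zeta_-=0$. Take a local solution of (\ref{3w}) with data in $C_0^\infty$ such that $a_-(0)=0$ and $\overline b(0)a_+(0)\not\equiv0$. Then $a_-(T)\ne0$ for some $T>0$. Replacing ${\bf a}$ by $k\,{\bf a}(ky,kt)$ with large $k$, we achieve $T<\varepsilon$ and $\|a_-(T)\|>\varepsilon^{-1}$. As $N\to\infty$, we have $\|U^N(0)\|_{\HH^s}=O(N^s)$ and $\|u^N(T)\|_{H^s}\to\|a_-(T)\|$.

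\smallskip\noindent
\underline{Case 2:} $s<-\frac12$. Take ${\bf a}=(0,f(y-(\nu+1)t),0)$ with $0\ne f\in C_0^\infty$, and let $(u,v)=(U^N)^{(1/N)}$. Then $v_0=0$ and $u_0=Nf(x)e^{iN^2\zeta_+x}$, so $\|u_0\|_{H^s}=O(N^{1+2s})\to0$. By Proposition \ref{appr},
$$N^{-2}|u(x,N^{-2}t)|^2\to|f(x-(\nu+1)t)|^2\quad\mbox{in }C([0,1],L^1).$$
Duhamel's formula gives, in ${\cal S}'$,
$$v(N^{-2})\to\frac\beta{\nu+1}\big(|f(x)|^2-|f(x-\nu-1)|^2\big).$$
We multiply $f$ by a large constant and use the weak lower semicontinuity of the norm.

\smallskip\noindent
\underline{Case 3:} $\nu\ne1$ and $-\frac12\le s<0$. Without the $y$-derivatives, (\ref{3w}) is an ODE. Its flow $\varphi_t$ is global, since $|a_-|^2+|a_+|^2$ is conserved. Linearization at the equilibria $(0,\rho,0)$ and $(\rho,0,0)$, $\rho>0$, gives $\ddot a_-=-\alpha\beta\rho^2a_-$ and $\ddot a_+=\alpha\beta\rho^2a_+$, respectively. So one of them, say $e$, is unstable: there is $c_0>0$ such that for some $e'$ arbitrarily close to $e$ we have $|\varphi_T(e')-e|\ge c_0$ with some $T>0$.

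Now replace $\partial_y$ by $h\partial_y$ in (\ref{3w}) and take the data $\chi(y)e$ and $\chi(y)e'$. The functions $\varphi_t(\chi(y)e)$ and $\varphi_t(\chi(y)e')$ solve this system up to $O(h)$ in the algebra $H^1$. By Gronwall's inequality, for small $h$ the exact solutions exist on $[0,T]$ and are $O(h)$-close to them. They are smooth and compactly supported. The substitution ${\bf a}\mapsto h\,{\bf a}(h^2y,ht)$ removes $h$ from the system and preserves $L^2$-norms. We thus get solutions ${\bf a},{\bf a}'$ of (\ref{3w}) whose data are $O(\rho)$ and arbitrarily close in $L^2$, while $\|({\bf a}-{\bf a}')(T/h)\|\ge c_0$.

We apply Proposition \ref{appr} and rescale with $\lambda=N^{s/(1+s)}\to0$. Since $\lambda^{-1}(N/\lambda)^s=1$ and $\zeta_\pm\ne0$, we have for large $N$
$$\|(R_N{\bf a})^{(\lambda)}(\lambda^2t)\|_{\HH^s}\sim\|{\bf a}(t)\|,$$
and likewise for ${\bf a}'$ and ${\bf a}-{\bf a}'$. This remains true after restriction to frequencies $|\xi|\ge\frac12|\zeta_-|N/\lambda$. On these frequencies the rescaled approximation errors are $o(1)$ in $\HH^s$. So the exact solutions are at distance $\gtrsim c_0$ at the time $\lambda^2T/h\to0$. It remains to take $\rho$ small. \hfill$\Box$

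\section{A priori estimates}
In the last two sections $\nu>1$. We first estimate smooth solutions whose long wave may be very large in $H^{-1/2}$.

We call $S(-t)u(t)\in L^2$ the {\it profile} of $u$, and $W(-t)v(t)\in H^{-1/2}$ the profile of $v$. For a compact interval $J$ with $|J|\le1$, let $[\,\cdot\,]_J$ be the H\"older seminorm of order $\frac12$ of the profile on $J$. Put
$$\|u\|_J=\sup_J\|u(t)\|+|J|^{\frac12}[u]_J,\qquad\|v\|_J=\sup_J\|v(t)\|_{H^{-1/2}}+|J|^{\frac12}[v]_J,$$
and, allowing complex $v$,
$$I_J(u_1,v,u_2)=\int_J\int u_1v\overline{u_2}\,dx\,dt.$$

\begin{lemma}\label{nonres}
Let $u_1,v,u_2$ have spatial Fourier supports in three fixed sets, one of which has measure at most $B$. Suppose that $\langle\eta\rangle\lesssim N_0$ on the second set, and that $|\Omega|\ge M$ whenever $\xi_1,\eta,\xi_1+\eta$ lie in the three sets. Then
$$|I_J(u_1,v,u_2)|\lesssim(|J|BN_0/M)^{\frac12}\|u_1\|_J\|v\|_J\|u_2\|_J.$$
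\end{lemma}
{\bf Proof:} Let the three norms be $1$. On the Fourier side the integrand is $e^{it\Omega}$ times the product of the three profiles. At a fixed time Cauchy--Schwarz bounds its absolute integral by $c(BN_0)^{1/2}$. Thus
\begin{equation}\label{triv}
|I_J|\lesssim|J|(BN_0)^{\frac12}
\end{equation}
regardless of $\Omega$. This suffices if $|J|\le1/M$.

Otherwise we replace the profiles by piecewise linear interpolants of mesh $\sim1/M$. The errors have norm $O((M|J|)^{-1/2})$, and the derivatives of the interpolants have norm $O((M/|J|)^{1/2})$. An integration by parts in $t$ gives
$$|I_J|\lesssim(BN_0)^{\frac12}\big(|J|(M|J|)^{-\frac12}+M^{-1}+M^{-1}|J|(M/|J|)^{\frac12}\big),$$
which implies the claim. \hfill$\Box$

\begin{prop}\label{tri}
For dyadic $N_0,N_1,N_2\ge1$ we have
$$|I_J(P_{N_1}u_1,P_{N_0}v,P_{N_2}u_2)|\lesssim|J|^{\frac12}\Big(\frac{N_{\min}}{N_{\max}}\Big)^{\frac14}\|P_{N_1}u_1\|_J\|P_{N_0}v\|_J\|P_{N_2}u_2\|_J.$$
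\end{prop}
{\bf Proof:} Let the three norms be $1$. The two largest $N_j$ may be assumed comparable.\\
\underline{Case 1:} $\min(N_1,N_2)\ll N_{\max}$. Then $|\xi_1+\xi_2|=|\eta|+O(N_{\min})$, so $|\Omega|\gtrsim N_{\max}^2$ because $\nu>1$. We use Lemma \ref{nonres} with $B\sim N_{\min}$.

\smallskip\noindent
\underline{Case 2:} $N_0\ll N_{\max}$. Then $|\Omega|\gtrsim|\eta|N_{\max}$. If $N_0\ge2$, we use Lemma \ref{nonres} with $B\sim N_0$. If $N_0=1$, we use it for $|\eta|\ge N_{\max}^{-1/2}$, and (\ref{triv}) for the other $\eta$.

\smallskip\noindent
\underline{Case 3:} $N_{\min}\sim N_{\max}=:N$. By (\ref{triv}) we may assume $N_{\min}\ge2$. We split each support into boundedly many intervals of length $\kappa N$, with $\kappa$ small. If $|\xi_1+\xi_2-\nu|\eta||\ge\kappa N$ for all interactions within a triple of intervals, Lemma \ref{nonres} applies. Otherwise $\nu|\eta|=\xi_1+\xi_2+O(\kappa N)$ on that triple, and the numbers $\xi_1,\xi_2,\nu|\eta|$ have mutual distances $\gtrsim N$. By (\ref{SS}) and (\ref{SW}), the product of any two of the corresponding free waves, with $L^2$-normalized data, is then $O(N^{-1/2})$ in $L^2_{xt}$.

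Divide $J$ into $2^j$ equal intervals and freeze the profiles at the left endpoints. Taking differences of consecutive generations, we write each factor as a sum over $j\ge0$. The $j$-th term is a free wave on each of the $2^j$ intervals, and its profile has norm $O(2^{-j/2})$. For three terms with indices $j_1\le j_2\le j_3$, we estimate the product of the first two in $L^2_{xt}$ on each of the $2^{j_2}$ intervals, and the third term in $L^2(\R\times J)$. The norm of $v$ costs a factor $N^{1/2}$. In total we get
$$N^{\frac12}\sum_{j_1\le j_2\le j_3}N^{-\frac12}2^{\frac{j_2}2}2^{-\frac{j_1+j_2}2}\cdot|J|^{\frac12}2^{-\frac{j_3}2}\lesssim|J|^{\frac12}.\eqno\Box$$

Let $0<\epsilon\le\frac1{10}$, and fix one of the three frequencies to be $N$. Each value of $N_{\max}/N_{\min}$ then occurs for only boundedly many interacting triples. Hence, summing over these triples,
\begin{equation}\label{sum}
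\sum(N_{\min}/N_{\max})^{\frac14}(N_{\max}/N)^{2\epsilon}\lesssim1.
\end{equation}

\begin{prop}\label{apri}
There is $m>0$ with the following property. Let $(u,v)$ have Schwartz data with $\|u_0\|\le m$ and $\|P_Nv_0\|_{H^{-1/2}}\le mN^\epsilon$ for all $N$. Put $w=v-W(t)v_0$. Then for $J\subset[0,\tau]$ and $\tau\le1$
$$\|P_Nu\|_J\lesssim1+\tau^{\frac12}N^\epsilon,\qquad\|P_Nw\|_J\lesssim\tau^{\frac12}(1+\tau^{\frac12}N^\epsilon).$$
\end{prop}
{\bf Proof:} For $T\le1$ let
$$p=m^{-1}\sup_NN^{-\epsilon}[P_Nu]_{[0,T]},\qquad q=\sup_NN^{-\epsilon}[P_Nv]_{[0,T]}.$$
The profiles are $C^1$, so $p$ and $q$ are continuous in $T$ and tend to $0$ as $T\to0$. Let $J\subset[0,T]$ with $|J|\le N^{-2\epsilon}$. If $N,N'\le N_{\max}$, then
$$\|P_{N'}u\|_J\le m(1+p)(N_{\max}/N)^\epsilon,\qquad\|P_{N'}v\|_J\le(m+2q)N^\epsilon(N_{\max}/N)^\epsilon.$$
The increments over $J$ of the profiles of $P_Nu$ and $P_Nv$, tested against $\phi\in L^2$ and real $\psi\in H^{1/2}$, are constant multiples of
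$$I_J(u,v,S(t)P_N\phi)\quad\mbox{and}\quad I_J(u,W(t)\partial_xP_N\psi,u).$$
By Proposition \ref{tri} and (\ref{sum}), the norms of these increments are at most
$$cm(1+p)(m+q)N^\epsilon|J|^{\frac12}\quad\mbox{and}\quad cm^2(1+p)^2|J|^{\frac12}.$$
If $|J|>N^{-2\epsilon}$, the first increment is at most $2m\le2mN^\epsilon|J|^{1/2}$ by conservation of mass. For the second one we subdivide $J$ and obtain, for all $J\subset[0,T]$, the bound
\begin{equation}\label{inc}
cm^2(1+p)^2\big(|J|^{\frac12}+|J|N^\epsilon\big).
\end{equation}
Thus $p\le2+c(1+p)(m+q)$ and $q\le cm^2(1+p)^2$. For small $m$ a continuity argument gives $p\le3$ at $T=1$. This is the first claim. The second one follows from (\ref{inc}) and $w(0)=0$. \hfill$\Box$

\section{Ill-posedness by an inverse cascade}
Let $r=\frac{\nu+1}{\nu-1}>1$ and
$$\zeta_k=r^k,\qquad\eta_k=\zeta_{k+1}-\zeta_k,\qquad\theta_k=\zeta_kx-\zeta_k^2t.$$
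Then $\nu\eta_k=\zeta_k+\zeta_{k+1}$. By (\ref{Om}), a long wave of frequency $\eta_k$ couples the frequencies $\zeta_k$ and $\zeta_{k+1}$ resonantly. If its amplitude is $ig_k/\alpha$ with $g_k$ real, the amplitudes $a_k$ of the waves $e^{i\theta_k}$ should make
\begin{equation}\label{chain}
e_k:=(\partial_t+2\zeta_k\partial_x)a_k-g_{k-1}a_{k-1}+g_ka_{k+1}
\end{equation}
small. We may choose the shape of $g_k$, but it has to travel with speed $2\nu\eta_k$.

We first move a pulse down two levels. It is essential that the ratio of its lengths before and after this step can be prescribed, since this is what allows us to reach every $s<0$. Fix $d<0$ and a real $f\in C_0^\infty(-1,1)$ with $\|f\|=1$. Put $\sigma_j=r^j-d$ and
$$\DD_j=\partial_t+r^j\partial_x,\qquad z_j=x-(r^j+r^{j+1})t,\qquad F_j=\sigma_j^{-\frac12}f\Big(\frac{r^jt-x}{\sigma_j}\Big).$$

\begin{lemma}\label{step}
There is $C>0$ such that for all large $\mu$ there are real $A_0,A_1,A_2,G_0,G_1\in C^\infty(\R^2)$, with $C^2$-norms at most $e^{C\mu}$, having the following properties.
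\begin{enumerate}
\item $G_j$ depends only on $z_j$ and vanishes for $|z_j|\ge C$.
\item Outside $Q=[-C,C]^2$, the triple $(A_0,A_1,A_2)$ equals $(0,0,F_2)$ for $t<0$ and $(F_0,0,0)$ for $t\ge0$.
\item The three functions
$$\DD_0A_0+G_0A_1,\qquad\DD_1A_1-G_0A_0+G_1A_2,\qquad\DD_2A_2-G_1A_1$$
vanish outside $Q$ and are bounded by $Ce^{-\mu/2}$.
\end{enumerate}
\end{lemma}
{\bf Proof:} \underline{An explicit transition:} In the coordinates $y=x-dt$ and $t$ we have $\DD_j=\partial_t+\sigma_j\partial_y$ and $F_j=\sigma_j^{-1/2}f(t-y/\sigma_j)$. Define
$$h_2=\frac{\sigma_2^{-1/2}}{(1+e^{2\mu y})^{1/2}},\qquad h_0=\frac{\sigma_0^{-1/2}e^{\mu y}}{(1+e^{2\mu y})^{1/2}},\qquad\psi=\frac y{\sigma_2}+\Big(\frac1{\sigma_0}-\frac1{\sigma_2}\Big)\frac{\log(1+e^{2\mu y})}{2\mu},$$
and $A_j^*=h_j(y)f(t-\psi(y))$ for $j=0,2$. Since $\sigma_0h_0^2+\sigma_2h_2^2=1$ and $\psi'=h_0^2+h_2^2$, we have
\begin{equation}\label{dark}
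h_0\DD_0A_0^*+h_2\DD_2A_2^*=0.
\end{equation}
Write $y=q_1z_1-q_0z_0$ with constants $q_j$. With $R>0$ to be chosen, put
$$G_0^*=R\sigma_0^{\frac12}e^{\mu q_0z_0},\qquad G_1^*=R\sigma_2^{\frac12}e^{\mu q_1z_1},\qquad\mbox{so that}\quad G_1^*/G_0^*=h_0/h_2.$$

\noindent\underline{Truncation:} Let $\psi_\infty=y/\sigma_2$ for $y\le0$ and $\psi_\infty=y/\sigma_0$ for $y\ge0$. Then $\psi-\psi_\infty=O(\mu^{-1}e^{-2\mu|y|})$, so the $A_j^*$ are supported in $\Gamma=\{|t-\psi_\infty(y)|\le2\}$. On $\Gamma$ we have $x=r^2t+O(1)$ for $y\le0$ and $x=t+O(1)$ for $y\ge0$. Hence, along $\Gamma$, $z_1\to+\infty$ as $y\to-\infty$, and $z_0,z_1\to-\infty$ as $y\to+\infty$.

We can therefore choose $L_1>2$ such that the values of $z_1$ on $\Gamma\cap\{y\le-L_1\}$ and on $\Gamma\cap\{y\ge-2\}$ are at positive distance. Next we choose $L_0>2$ such that the same holds for $z_0$ on $\Gamma\cap\{y\ge L_0\}$ and on $\Gamma\cap\{-L_1\le y\le2\}$. So there are cutoffs $\chi_j=\chi_j(z_j)\in C_0^\infty$, independent of $\mu$, such that on $\Gamma$
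\begin{align*}
\chi_1&=1\ \mbox{ for }-2\le y\le L_0,&\chi_1&=0\ \mbox{ for }y\le-L_1,\\
\chi_0&=1\ \mbox{ for }-L_1\le y\le2,&\chi_0&=0\ \mbox{ for }y\ge L_0.
\end{align*}
We set $G_j=\chi_jG_j^*$ and
\begin{align*}
A_2&=\chi(y)A_2^*+(1-\chi(y))F_2,&A_0&=\chi_1\,(h_0/h_2)\,A_2&&\mbox{for }y\le0,\\
A_0&=\chi(y)A_0^*+(1-\chi(y))F_0,&A_2&=\chi_0\,(h_2/h_0)\,A_0&&\mbox{for }y\ge0.
\end{align*}
The functions $A_0,A_2$ are independent of $R$, supported in $\Gamma$, and equal to $A_0^*,A_2^*$ for $|y|\le1$. In particular they are smooth. The choice of the cutoffs gives
$$G_0A_0=G_1A_2\quad\mbox{on }\R^2.$$
Moreover $(A_0,A_2)=(0,F_2)$ for $y\le-L_1$ and $(A_0,A_2)=(F_0,0)$ for $y\ge L_0$. So $\DD_0A_0$ and $\DD_2A_2$ are supported in the compact set $\Gamma_0=\Gamma\cap\{-L_1\le y\le L_0\}$. For $|y|\ge1$ they are $O(e^{-\mu/2})$, because there $(A_0,A_2)$ differs from $(0,F_2)$ or $(F_0,0)$ by $O(\mu e^{-\mu})$ in $C^1$.

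\smallskip\noindent\underline{The middle component:} On $\Gamma_0$ one of the $\chi_j$ equals $1$, so $H:=G_0^2+G_1^2\ge R^2e^{-c\mu}$ there. Put
$$A_1=H^{-1}(G_1\DD_2A_2-G_0\DD_0A_0)$$
on $\Gamma_0$ and $A_1=0$ elsewhere. This function is smooth, and $\|A_1\|_{C^2}\le R^{-1}e^{c_1\mu}$ with $c_1$ independent of $R$ and $\mu$. We take $R=e^{(c_1+1)\mu}$. The second function in 3.\ is then $\DD_1A_1=O(e^{-\mu})$. The first and the third are the products of $G_1/H$ and $G_0/H$, respectively, with $G_1\DD_0A_0+G_0\DD_2A_2$. They vanish for $|y|\le1$ by (\ref{dark}), and elsewhere they are bounded by $|\DD_0A_0|+|\DD_2A_2|$. All claims now hold for large $C$. \hfill$\Box$

\medskip
We now put these steps in a row. Given $s<0$, let $\epsilon=\min(|s|,\frac1{10})$ and
$$M_n=\zeta_{2n},\qquad\tau_n=M_n^{-\frac32\epsilon},\qquad\ell_n=2M_n\tau_n.$$
Choose $d<0$ with $\sigma_2/\sigma_0=r^{2-3\epsilon}$. This is possible because $\frac{r^2-d}{1-d}$ takes all values in $(1,r^2)$. Then $\sigma_0\ell_{n+1}=\sigma_2\ell_n$. With a large constant $L$ put
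$$t_n=L\tau_n,\qquad T_n=\tfrac12(t_{n-1}+t_n),\qquad x_0=0,\qquad x_n-x_{n+1}=2M_{n+1}(t_n-t_{n+1}).$$
Let $K>n_0$ be large integers with $T_{n_0}\le1$. The constants below do not depend on them. The intervals $J_n=[T_{n+1},T_n]$ for $n_0\le n<K$ and $J_K=[0,T_K]$ cover $[0,T_{n_0}]$. For $n_0\le n\le K$ we apply Lemma \ref{step} with $\mu=\sqrt n$ and define
\begin{align*}
g_{2n+j}(x,t)&=\tau_n^{-1}G_j\Big(\frac{x-x_n}{\ell_n},\frac{t-t_n}{\tau_n}\Big)&&(j=0,1,\ t\in\R),\\
a_{2n+j}(x,t)&=\ell_n^{-\frac12}A_j\Big(\frac{x-x_n}{\ell_n},\frac{t-t_n}{\tau_n}\Big)&&(j=0,1,2,\ t\in J_n).
\end{align*}
All other $g_k$ are zero, and so are all other $a_k$ on $J_n$.

Let $Q^n$ be the rectangle around $(x_n,t_n)$ which corresponds to $Q$. For large $L$ it lies in $T_{n+1}<t<T_n$. By our choices the outgoing pulse of step $n+1$ is the incoming pulse of step $n$. Hence the $a_k$ are smooth on $\R\times[0,T_{n_0}]$.

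\begin{lemma}\label{glue}
The errors (\ref{chain}) satisfy $\sum_k\|e_k\|_{L^1(J_n,L^2)}\lesssim e^{-\sqrt n/2}$.
\end{lemma}
{\bf Proof:} For $k=2n,2n+1,2n+2$ this is Lemma \ref{step}. The only other terms are $e_{2n+3}=-g_{2n+2}a_{2n+2}$ and $e_{2n-1}=g_{2n-1}a_{2n}$. We show that they vanish.

Outside $Q$, properties 2.\ and 3.\ imply $G_0F_0=0$ for $t>0$ and $G_1F_2=0$ for $t<0$. Applied to the steps $n+1$ and $n-1$, this gives the claim outside $Q^n$.

The functions $g_{2n+2}$ and $g_{2n-1}$ are supported in strips of width $O(\ell_n)$ through $(x_{n+1},t_{n+1})$ and $(x_{n-1},t_{n-1})$. At time $t_n$ the centres of these strips have the distances $2\zeta_{2n+3}(t_n-t_{n+1})$ and $2\zeta_{2n-1}(t_{n-1}-t_n)$ from $x_n$. Both are $\sim L\ell_n$. We fix $L$ so large that the strips miss $Q^n$. \hfill$\Box$

\begin{theorem}\label{casc}
Let $|\nu|>1$, $\alpha\ne0$, $\beta\in\R$, $s<0$ and $\varepsilon>0$. There are $T>0$, a real $v_0$ with $\|v_0\|_{H^{s-1/2}}<\varepsilon$, and Schwartz data $(u_0^K,v_0^K)\to(0,v_0)$ in $\HH^s$, such that for no $t\in(0,T]$ the sequence $u^K(t)$ tends to $0$ in ${\cal S}'$.
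\end{theorem}
{\bf Proof:} Put $T=T_{n_0}$ and
\begin{gather*}
\Phi_k=e^{i\theta_k}P_1a_k,\qquad V_k=i\alpha^{-1}e^{i(\theta_{k+1}-\theta_k)}S(\nu t)P_1g_k,\\
\Phi=\sum_k\Phi_k,\qquad V=\sum_k(V_k+\overline{V_k}).
\end{gather*}
The frequencies of $V_k$ lie in $[\eta_k-2,\eta_k+2]\subset(0,\infty)$, and $g_k$ travels with speed $2\nu\eta_k$. Hence $V_k(t)=W(t)V_k(0)$. We choose
$$u_0^K=m\Phi(0),\qquad v_0^K=V(0),$$
with $m$ from Proposition \ref{apri}. For large $n_0$ we have $\frac9{10}\le\|\Phi(0)\|\le1$, and $\|u_0^K\|_{H^s}\lesssim M_K^s\to0$. For $k=2n,2n+1$
$$\|V_k\|_{H^{-1/2}}\lesssim M_n^{-\frac12}\tau_n^{-1}\ell_n^{\frac12}e^{C\sqrt n}\sim M_n^{\frac34\epsilon}e^{C\sqrt n}.$$
Since $M_n$ grows geometrically and $\epsilon\le|s|$, the sequence $v_0^K$ converges in $H^{s-1/2}$. For large $n_0$ the limit has norm less than $\varepsilon$, and Proposition \ref{apri} applies for every $K$.

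Write $(u,v)$ for the solution, so that $v=V+w$. As $v$ is real,
$$\frac d{dt}\int\Phi\overline u\,dx=-i\int\big((i\partial_t+\partial_x^2)\Phi-\alpha v\Phi\big)\overline u\,dx.$$
The bracket equals
$$\sum_k{\cal R}_k\ -\ \alpha\Big(\sum_{l\ne k}V_k\Phi_l+\sum_{l\ne k+1}\overline{V_k}\Phi_l\Big)\ -\ \alpha w\Phi,$$
where ${\cal R}_k=(i\partial_t+\partial_x^2)\Phi_k-\alpha V_{k-1}\Phi_{k-1}-\alpha\overline{V_k}\Phi_{k+1}$. Let $E_1,E_2,E_3$ be the contributions of these three terms to the integral over an interval $J\subset J_n$. The constant $C$ may now increase from line to line.

\smallskip\noindent\underline{Estimate of $E_1$:} We have
$$(i\partial_t+\partial_x^2)\Phi_k=e^{i\theta_k}P_1\big(i(\partial_t+2\zeta_k\partial_x)a_k+\partial_x^2a_k\big).$$
If we omit $\partial_x^2a_k$ and all operators $P_1$ and $S(\nu t)P_1$, then ${\cal R}_k$ becomes $ie^{i\theta_k}e_k$. For $|t|\le1$ these operators have uniformly Schwartz kernels of integral $1$. So they change a function $h$ by $O(\|\partial_xh\|_{L^p})$ in $L^p$. We use $p=2$ for the $a_k$ and $p=\infty$ for the $g_k$. Each $x$-derivative gains a factor $\ell_n^{-1}$, and the $a_k(t)$ are supported in sets of length $O(\ell_n)$. With Lemma \ref{glue} and $\|u\|\le m$ we get
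$$|E_1|\lesssim e^{-\sqrt n/2}+\ell_n^{-1}e^{C\sqrt n}.$$
The same formula shows that the derivative of the profile of $\Phi_l$ is $O(\tau_n^{-1}e^{C\sqrt n})$ on $J_n$. Thus $\|\Phi_l\|_J\lesssim e^{C\sqrt n}$.

\smallskip\noindent\underline{Estimate of $E_2$:} We have $(\nu-1)\eta_k=2\zeta_k$ and $(\nu+1)\eta_k=2\zeta_{k+1}$. So $\Omega/\eta=2(\zeta_l-\zeta_k)+O(1)$ for the product $V_k\Phi_l$, and $\Omega/\eta=2(\zeta_l-\zeta_{k+1})+O(1)$ for $\overline{V_k}\Phi_l$. For large $n_0$, all terms of $E_2$ therefore satisfy $|\Omega|\gtrsim\zeta_k\zeta$, where $\zeta=\max(\zeta_k,\zeta_l)$. Only frequencies $\lesssim\zeta$ of $u$ contribute, and by Proposition \ref{apri} this part of $u$ has $\|\cdot\|_J\lesssim\zeta^\epsilon$. Also $\|V_k\|_J\lesssim\zeta_k^\epsilon$. Lemma \ref{nonres} with $B=4$ and $N_0=\zeta_k$ gives
$$|E_2|\lesssim e^{C\sqrt n}\sum_k\zeta_k^\epsilon\max(\zeta_k,M_n)^{\epsilon-\frac12}\lesssim M_n^{2\epsilon-\frac12}e^{C\sqrt n}.$$

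\noindent\underline{Estimate of $E_3$:} Here $J\subset[0,T_n]$ with $T_n\sim\tau_n$, and $\Phi$ has frequency $\sim M_n$. For each frequency $N$ of an interacting triple,
$$1+\tau_n^{\frac12}N^\epsilon\lesssim M_n^{\frac\epsilon4}(N_{\max}/M_n)^\epsilon.$$
By Propositions \ref{tri} and \ref{apri} and by (\ref{sum}),
$$|E_3|\lesssim\tau_n^{\frac12}\,e^{C\sqrt n}\cdot\tau_n^{\frac12}M_n^{\frac\epsilon4}\cdot M_n^{\frac\epsilon4}=M_n^{-\epsilon}e^{C\sqrt n}.$$

The three bounds are summable in $n$. We take $n_0$ so large that their sum over $n\ge n_0$ is at most $m/4$. Then
$$\Big|\int\Phi(t)\overline{u^K(t)}\,dx\Big|\ge m\|\Phi(0)\|^2-\frac m4\ge\frac m2\qquad(0\le t\le T).$$
For fixed $t>0$ the Schwartz function $\Phi(t)$ is independent of $K$ as soon as $T_K<t$. This proves the theorem. \hfill$\Box$

\medskip
The data $(0,v_0^K)$ have the same limit $(0,v_0)$, and their solutions satisfy $u\equiv0$. So the solution map has no continuous extension to this point.

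Let us call the problem {\it locally well-posed} in $\HH^s$ if, for some $T>0$, the solution map on Schwartz data extends to a continuous map from a neighbourhood of $0$ in $\HH^s$ to $C([0,T],\HH^s)$. Theorems \ref{global}, \ref{infl} and \ref{casc} combine to give:

\begin{theorem}
Let $\alpha\beta\ne0$ and $|\nu|\ge1$. Then (\ref{S})--(\ref{data}) is globally well-posed in $H^s\times H^{s-\frac12}$ for every $s\ge0$, and it is not locally well-posed for any $s<0$. For $0<|\nu|<1$ the same holds if the local solution map is required to be uniformly continuous.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{AMP} J. Angulo, C. Matheus and D. Pilod: {\sl Global well-posedness and non-linear stability of periodic traveling waves for a Schr\"odinger-Benjamin-Ono system}. Commun. Pure Appl. Anal. 8 (2009); arXiv:math/0701786
\bibitem{BOP} D. Bekiranov, T. Ogawa and G. Ponce: {\sl Interaction equations for short and long dispersive waves}. J. Funct. Anal. 158 (1998), 357--388
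\bibitem{BTS} K. Bergmann, H. Theuer and B.W. Shore: {\sl Coherent population transfer among quantum states of atoms and molecules}. Rev. Mod. Phys. 70 (1998), 1003--1025
\bibitem{C} M. Christ: {\sl Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation}. arXiv:math/0503366
\bibitem{CCT} M. Christ, J. Colliander and T. Tao: {\sl Ill-posedness for nonlinear Schr\"odinger and wave equations}. arXiv:math/0311048
\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis: {\sl Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}. Trans. Amer. Math. Soc. 360 (2008), 4619--4638
\bibitem{D} L. Domingues: {\sl Sharp well-posedness results for the Schr\"odinger-Benjamin-Ono system}. arXiv:1412.5359
\bibitem{FL} M. Fleischhauer and M.D. Lukin: {\sl Dark-state polaritons in electromagnetically induced transparency}. Phys. Rev. Lett. 84 (2000), 5094--5097
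\bibitem{FO} M. Funakoshi and M. Oikawa: {\sl The resonant interaction between a long internal gravity wave and a surface gravity wave packet}. J. Phys. Soc. Japan 52 (1983), 1982--1995
\bibitem{G} Z. Guo: {\sl Global well-posedness of Korteweg-de Vries equation in $H^{-3/4}(\R)$}. J. Math. Pures Appl. 91 (2009); arXiv:0810.3445
\bibitem{KPV} C.E. Kenig, G. Ponce and L. Vega: {\sl Oscillatory integrals and regularity of dispersive equations}. Indiana Univ. Math. J. 40 (1991), 33--69
\bibitem{KT} H. Koch and D. Tataru: {\sl A priori bounds for the 1D cubic NLS in negative Sobolev spaces}. Int. Math. Res. Not. (2007), no. 16
\bibitem{P} H. Pecher: {\sl Rough solutions of a Schr\"odinger - Benjamin - Ono system}. Differential Integral Equations 19 (2006); arXiv:math/0511038
\end{thebibliography}

\end{document}
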